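\documentclass[10pt]{iopart}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\sv}{\langle\sigma v\rangle}
\newcommand{\Yeq}{Y_{\rm eq}}

\begin{document}

\title{A coupling-independent direct detection floor for WIMPs in the dark photon portal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a lower bound on the spin-independent cross section of thermal Dirac fermion and complex scalar dark matter in the hypercharge-mixing portal, valid for all values of the dark coupling and the mixing parameter at once. The bound is analytic and covers subdominant relics. It also allows the dark matter to cool below the plasma temperature. Combined with the LZ limit, it excludes dark photon to dark matter mass ratios $R\ge2.3$ for dark matter masses from 20 GeV to 1 TeV, and $R\ge2.2$ above 100 GeV. A converse bound, derived in kinetic equilibrium, locates the edge of the allowed region to within $0.06$ in $R$ at representative masses. It also shows that relic density and direct detection leave every mass in this range open.
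\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A dark photon $A_D$ that mixes kinetically with hypercharge~\cite{Holdom} is one of the simplest links between the Standard Model (SM) and dark matter (DM). If it is heavier than two DM particles, the same product of couplings controls annihilation and nuclear scattering. The relic density $\Omega_{\rm DM}h^2=0.12$~\cite{PDG} is then hard to reconcile with the limit from LZ~\cite{LZ}, unless annihilation is resonant~\cite{GriestSeckel,GG}.

Wang, Loizos and Thomas~\cite{WLT} studied this model for Dirac fermion and complex scalar DM up to 1 TeV. They solved the Boltzmann equation numerically, in kinetic equilibrium, for mass ratios $R=M_{A_D}/m_{\rm DM}=3,\ 2.3,\ 2.05$ and dark couplings $\alpha_D=0.5,\ 0.05,\ 0.005$. They concluded that $R\ge3$ is excluded, that windows open near $R=2$ and are wider for the scalar, and that LZ removes nearly all heavy dark photons below 1 TeV. Alonso-Gonz\'alez {\em et al.}~\cite{AG} treated Dirac DM with $M_{A_D}<M_Z$, including subdominant relics, and found windows above 10 GeV for $\alpha_D\lesssim10^{-5}$. The sub-GeV resonance was examined in Refs.~\cite{Feng,Bernreuther,Balan}, and the exclusion of the benchmark $R=3$ was recently confirmed in Ref.~\cite{Han}.

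Related work concerns other mediators. Li and Zhou~\cite{LiZhou} gave approximate formulae for the smallest scattering cross section on a scalar resonance. Kinetic equilibrium is known to fail near a resonance~\cite{Binder,Arcadi}. Di Mauro and Xie~\cite{DiMauro} included this effect numerically in simplified models with equal dark and visible couplings.

The dark photon exclusions above 10 GeV thus rest on chosen couplings and on kinetic equilibrium. They do not determine the largest mass ratio that some choice of couplings can rescue. Here we answer this question analytically. Relative to Refs.~\cite{WLT,AG}, (i) we bound the scattering cross section over the whole coupling plane; (ii) we replace kinetic equilibrium by two inequalities; (iii) we prove a converse, which shows that the exclusion is close to optimal; (iv) we find that the allowed band is widest at $M_{A_D}\approx M_Z$, and that it is about equally wide for the two spins.

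Section~\ref{sec:formalism} sets out the formalism and the assumptions. The two bounds are derived in Sec.~\ref{sec:bounds} and evaluated in Sec.~\ref{sec:results}. Section~\ref{sec:conclusion} concludes.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Dark photon formalism}
\label{sec:formalism}

We write $m=m_{\rm DM}$ and $M=M_{A_D}$, and take $R=M/m>2$.

\subsection{Dark photon model}

In the conventions of Ref.~\cite{WLT},
\be
{\cal L}=-\frac14F'_{\mu\nu}F'^{\mu\nu}+\frac12m_{A'}^2A'_\mu A'^\mu
+\frac{\epsilon}{2c_W}F'_{\mu\nu}B^{\mu\nu}+g_DA'_\mu J_D^\mu\, ,
\ee
where $J_D$ is the DM current, $\alpha_D=g_D^2/4\pi$, and $s_W,c_W,t_W$ are the sine, cosine and tangent of the Weinberg angle. It is convenient not to diagonalise the fields. With $B=c_WA-s_W\bar Z$, the transverse field equations at squared momentum $s$ are, up to sign conventions for the currents,
\begin{align}
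sA-\epsilon sA'&=eJ_\gamma\, ,\qquad
(s-m_{\bar Z}^2)\bar Z+\epsilon t_WsA'=eJ_Z\, ,\nonumber\\
(s-m_{A'}^2)A'&-\epsilon s(A-t_W\bar Z)=g_DJ_D\, .
\end{align}
Eliminating $A$ and $\bar Z$ gives the tree amplitude to all orders in $\epsilon$,
\be
\label{eq:amp}
{\cal A}=\frac{\epsilon eg_D}{{\cal D}(s)}\,J_D\cdot(J_\gamma-t_W\zeta J_Z)\, ,\qquad
\zeta=\frac{s}{s-m_{\bar Z}^2}\, ,
\ee
with ${\cal D}=s-m_{A'}^2-\epsilon^2s(1+t_W^2\zeta)$. This contains $A_D$ exchange, $Z$ exchange and hence their interference. The product $(s-m_{\bar Z}^2){\cal D}$ is a quadratic whose roots are the physical squared masses, and ${\cal D}(0)=-m_{A'}^2$. Therefore
\be
\label{eq:D}
{\cal D}(s)=-m_{A'}^2\Big(1-\frac{s}{M^2}\Big)\frac{1-s/M_Z^2}{1-s/m_{\bar Z}^2}\, .
\ee
At $s=0$ only the electromagnetic current survives, with strength
\be
G=\frac{\epsilon eg_D}{m_{A'}^2}\, .
\ee
For annihilation we set $m_{\bar Z}=M_Z$ (see Sec.~\ref{sec:ewpo}) and include the $Z$ width through $\zeta=s/(s-M_Z^2+iM_Z\Gamma_Z)$.

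\subsection{Dark matter model}

Let $g$ be the number of spin states of the DM particle and $\beta=(1-4m^2/s)^{1/2}$. Define
\be
g=2,\quad d=\frac{\beta(3-\beta^2)}{6}\quad({\rm Dirac})\, ,\qquad
g=1,\quad d=\frac{\beta^3}{12}\quad({\rm scalar})\, .
\ee
By Eq.~(\ref{eq:D}) the residue of $1/{\cal D}$ is ${\cal Z}=M^2/m_{A'}^2$. The running partial widths of the dark photon are then
\be
\label{eq:ab}
a\equiv\sqrt s\,\Gamma_{\rm DM}={\cal Z}\alpha_D\,s\,d\, ,\qquad
b\equiv\sqrt s\,\Gamma_{\rm SM}=\tfrac13{\cal Z}\epsilon^2\alpha_{\rm em}\,s\,F(s)\, .
\ee
The function $F=\sum_fF_f+F_{WW}+F_{Zh}$ involves SM parameters only:
\begin{align}
F_f&=N_C^f\beta_f\bigg[\frac{3-\beta_f^2}{2}\Big|Q_f-\zeta\,\frac{T_3^f-2Q_fs_W^2}{2c_W^2}\Big|^2
+\beta_f^2\Big|\frac{\zeta T_3^f}{2c_W^2}\Big|^2\bigg]\, ,\nonumber\\
F_{WW}&=\frac{|\zeta|^2\beta_W^3}{16c_W^4}\Big(1+\frac{20M_W^2}{s}+\frac{12M_W^4}{s^2}\Big)\, ,\qquad
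F_{Zh}=\frac{|\zeta|^2\sqrt\lambda}{16c_W^4}\Big(\lambda+\frac{12M_Z^2}{s}\Big)\, .
\end{align}
Here $\beta_f$ and $\beta_W$ are the final-state velocities, and $\lambda=\lambda(1,M_Z^2/s,M_h^2/s)$ is the K\"all\'en function. For $s_W^2=0.231$ the leptons and five light quarks contribute $20/3-2.50\,{\rm Re}\,\zeta+3.09|\zeta|^2$. For $\sqrt s\ge40$ GeV one has
\be
\label{eq:Fvalues}
6<F<4200\, ,\qquad F(M_Z^2)>4100\, ,\qquad F<9\ \ {\rm if}\ \sqrt s\ge200\ {\rm GeV}\, .
\ee

The annihilation cross section has the Breit--Wigner form
\be
\label{eq:sigma}
\sigma=\frac{48\pi}{g^2s\beta^2}\,P(s)\, ,\qquad P=\frac{ab}{(s-M^2)^2+(a+b)^2}\, .
\ee
We take this to be the only number-changing process, and neglect radiative corrections and any Higgs portal coupling.

Now put $r=m^2/s$ and
\be
\label{eq:w}
w(s)=\frac{Gm^2}{4\pi}\sqrt{\frac{d\,F}{3}}\, .
\ee
Then $ab=(sR^2w)^2$ and $s-M^2=sR^2(R^{-2}-r)$. Since $(a+b)^2\ge4ab$,
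\be
\label{eq:envelope}
P\le\frac{w^2}{(r-R^{-2})^2+4w^2}\, ,
\ee
with equality when $a=b$. The right-hand side depends on $\epsilon$ and $\alpha_D$ only through $G$, which is what direct detection measures. The use of a minimal width at a fixed product of couplings is familiar from collider studies~\cite{Fox}, and the peak value $P=1/4$ is the partial-wave unitarity limit~\cite{GK}.

\subsection{Thermal relic}
\label{sec:relic}

We assume standard cosmology, no DM asymmetry, and initial thermal equilibrium. As in the coupled Boltzmann equations of Ref.~\cite{Binder}, the DM has a Maxwell--Boltzmann distribution with its own temperature $T_D$. Let $Y$ be the number of particles per unit entropy, not counting antiparticles, and let $x=m/T$. The observed density corresponds to $Y_0=2.19\times10^{-10}\,{\rm GeV}/m$. The abundance obeys
\be
\label{eq:Boltzmann}
\frac{dY}{dx}=-\frac{\sv_{T_D}Y^2-\sv_T\Yeq^2}{{\cal J}Y_0\,x^2}\, ,\qquad
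\Yeq=\frac{45g}{4\pi^4h_{\rm eff}}x^2K_2(x)\, ,
\ee
where ${\cal J}^{-1}=\sqrt{\pi/45}\,g_*^{1/2}M_{\rm Pl}\,mY_0$. The degrees of freedom $g_*$ and $h_{\rm eff}$ are held at their freeze-out values. We write $\xi=Y(\infty)/Y_0$ for the relic fraction, and define $x_1$ by
\be
\label{eq:x1}
\Yeq(x_1)=7Y_0\, .
\ee
The factor 7 is a convenient choice. Unlike the usual freeze-out point, $x_1$ does not depend on the couplings.

Our exclusion needs only
\be
\label{eq:H}
T_D\le T\quad{\rm and}\quad Y\ge\Yeq\qquad{\rm for}\ x\ge x_1\, .
\ee
Both hold in kinetic equilibrium. There $T_D=T$, and $Y$ cannot cross $\Yeq$ from above because $dY/dx=0>d\Yeq/dx$ at contact.

They also hold for an arbitrary elastic scattering rate, provided $\sv_T$ is non-decreasing in $T$ up to a temperature at which the DM was in equilibrium. To see this, let $\bar E(T_D)$ be the mean energy per particle and ${\cal S}$ the entropy density. Energy balance reads
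\be
\frac{d(Y\bar E)}{dt}=-{\cal S}\big[Y^2\langle E\sigma v\rangle_{T_D}-\Yeq^2\langle E\sigma v\rangle_T\big]-3HT_DY+Q_{\rm el}\, ,
\ee
where the elastic heat transfer $Q_{\rm el}$ vanishes at $T_D=T$. Differentiating the thermal average gives $\langle E\sigma v\rangle-\bar E\sv=\frac12T^2\,d\sv/dT$. On the boundary $T_D=T$ of the region~(\ref{eq:H}) we therefore have
\be
Y\frac{d\bar E}{dT}\,\dot T_D=-\frac{{\cal S}T^2}{2}(Y^2-\Yeq^2)\frac{d\sv}{dT}-3HTY\, .
\ee
A massive gas has $0<d\bar E/dT<3$, so $\dot T_D<-HT\le\dot T$. On the boundary $Y=\Yeq$, Eq.~(\ref{eq:Boltzmann}) gives $\dot Y\ge0>\dot Y_{\rm eq}$. The flow points strictly inwards on both boundaries, so the region is preserved. The resonant rate has the required monotonicity once $(R-2)x\gtrsim3/2$. Where neither argument applies, Eq.~(\ref{eq:H}) is an assumption.

With $z=\sqrt s/m=r^{-1/2}$, the thermal average of Ref.~\cite{GG} becomes
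\begin{align}
\label{eq:average}
\sv_T&=\frac{12\pi x}{g^2m^2K_2^2(x)}\int_2^\infty P\,z^2K_1(zx)\,dz\nonumber\\
&=\frac{6\sqrt{2\pi}}{g^2m^2}\,x^{3/2}\int_0^{1/4}\eta\,P\,z^{9/2}e^{-(z-2)x}\,dr\, ,
\end{align}
where $\eta=k_1(zx)/k_2^2(x)$ and $k_n(x)=\sqrt{2x/\pi}\,e^xK_n(x)$. The standard remainder estimates~\cite{DLMF} give $1\le k_1(x)\le1+3/(8x)$ and, for $x\ge7$, $1+15/(8x)\le k_2(x)\le1+2/x$. Hence
\be
\label{eq:eta}
(1+2/x)^{-2}\le\eta\le1\, .
\ee

\subsection{Direct detection}

Equation~(\ref{eq:amp}) at $s=0$ shows that the neutron coupling vanishes, as found at leading order in $\epsilon$ in Refs.~\cite{WLT,AG}. For either spin the spin-independent proton cross section is
\be
\sigma_p=\frac{\mu^2G^2}{\pi}\, ,
\ee
where $\mu$ is the DM--proton reduced mass. A xenon limit $\sigma_{\rm LZ}$ then requires $\xi\sigma_p\le(A/Z)^2\sigma_{\rm LZ}=5.89\,\sigma_{\rm LZ}$~\cite{AG}. We write this as $\xi G^2\le G_{\rm LZ}^2$.

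The strongest LZ limit is $2.2\times10^{-48}\ {\rm cm}^2$, at 40 GeV~\cite{LZ}. Between 20 GeV and 1 TeV we approximate the published curve by
\be
\label{eq:LZ}
\sigma_{\rm LZ}=3\times10^{-48}\ {\rm cm}^2\times\max(1,\,m/100\ {\rm GeV})\, .
\ee
The effect of a factor of two error in this approximation is given in Sec.~\ref{sec:results}.

\subsection{EWPO and collider constraints}
\label{sec:ewpo}

Electroweak precision observables (EWPO) limit $\epsilon$ to ${\cal O}(10^{-2})$ for $M\lesssim M_Z$, and the limit weakens in proportion to $M$ for heavy dark photons~\cite{Hook,Curtin}. They keep $m_{\bar Z}$ within about a per mille of $M_Z$, which justifies dropping the last factor of Eq.~(\ref{eq:D}). The error is largest at $M\approx M_Z$, where it is of relative order $\epsilon^2t_W^2M_Z^2/\Gamma_Z^2\approx400\epsilon^2$, a few per cent at most. This is the only use of EWPO in our exclusion, and ``all couplings'' is meant in this sense.

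Like Ref.~\cite{WLT}, we do not impose direct collider searches. They can only enlarge the excluded region.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounds from the relic density}
\label{sec:bounds}

Fix $m$ and a reference ratio $R_0=2+\delta$. Let $d_0$ be the value of $d$ at $z=R_0$, and let $F_0$ be a constant specified below. Both bounds are expressed through
\be
\label{eq:N}
\omega=\frac{Gm^2}{4\pi}\sqrt{\frac{d_0F_0}{3}}\, ,\qquad
B=\frac{\sqrt{6\pi d_0F_0}}{4g^2}R_0^{9/2}\, ,\qquad
{\cal N}=\frac{BG\,e^{-\delta x_1}}{{\cal J}\delta\sqrt{x_1}}\, .
\ee
We also use the Lorentzian $L(r)=\omega^2/[(r-R^{-2})^2+4\omega^2]$. Its integral over the real line is $\pi\omega/2$ for every $R$, and
\be
\label{eq:norm}
\frac{6\sqrt{2\pi}}{g^2m^2}\,R_0^{9/2}\,\frac{\pi\omega}{2}=BG\, .
\ee

\subsection{Necessary condition}
\label{sec:necessary}

Suppose $x_1\ge\max(15,3/\delta)$. Consider any couplings and any $R\ge R_0$. Take
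\be
\label{eq:Fbar}
F_0=\bar F\equiv\sup_{z\ge2}F(m^2z^2)\,e^{-5\max(0,\,z-R_0)}\, .
\ee
Set $z_1=2+\delta/2$, $r_0=R_0^{-2}$ and $D=z_1^{-2}-r_0$, and define
\be
\kappa=\frac{\omega}{\pi D}\ln\Big(1+\frac{D^2}{4\omega^2}\Big)\, ,\qquad
S_0=\frac{G^2m^2\bar F}{16\pi D^2}\, .
\ee
We bound $\sv_T$ for $x\ge x_1$ by splitting the energy range into three parts.

{\em (a) $2\le z\le z_1$.} Here $r-R^{-2}\ge D$, so $P\le w^2/D^2$. Two particles with energies $E$ and $E'$ have $s\le4EE'$, so their M\o ller velocity satisfies $v=s\beta/(2EE')\le2\beta$. Since $s\ge4m^2$, and $d/(g^2\beta)\le1/8$ for both spins,
\be
\sigma v\le\frac{2G^2m^4F}{\pi sD^2}\,\frac{d}{g^2\beta}\le S_0\, .
\ee
This range contributes at most $S_0$ to the average.

{\em (b) $z_1\le z\le R_0$.} Because $d$ increases with $z$, we have $w\le\omega$, and Eq.~(\ref{eq:envelope}) gives $P\le L$. The function $e^{-zx}$ is convex in $r$, since its derivative $\frac12xz^3e^{-zx}$ decreases with $z$ when $zx>3$. It therefore lies below its chord, and
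\be
\label{eq:b}
P\,z^{9/2}e^{-(z-2)x}\le L\,R_0^{9/2}\Big[e^{-\delta x}+\frac{r-r_0}{D}\,e^{-\delta x/2}\Big]\, .
\ee
In this range $r-R^{-2}\ge r-r_0\ge0$, so
\be
\int_{r_0}^{r_0+D}L\,\frac{r-r_0}{D}\,dr\le\frac1D\int_0^D\frac{\omega^2u\,du}{u^2+4\omega^2}=\frac{\pi\omega}{2}\,\kappa\, .
\ee

{\em (c) $z\ge R_0$.} Equation~(\ref{eq:envelope}) implies $P\le L\max(1,w^2/\omega^2)$. For both spins the logarithmic $z$-derivative of $d$ is at most that of $\beta^3$, which is $12/[z(z^2-4)]\le3/(2\delta)$. That of $z^{9/2}$ is at most $9/4$. With Eq.~(\ref{eq:Fbar}) this gives
\be
\label{eq:c}
P\,z^{9/2}e^{-(z-2)x}\le L\,R_0^{9/2}e^{-\delta x}
\exp\Big[\Big(\frac{3}{2\delta}+\frac{29}{4}-x\Big)(z-R_0)\Big]\, .
\ee
The last factor is at most 1, because $3/(2\delta)\le x/2$ and $29/4\le x/2$.

The first term of Eq.~(\ref{eq:b}) and Eq.~(\ref{eq:c}) involve disjoint parts of one Lorentzian. Adding the three ranges, and using $\eta\le1$ and Eq.~(\ref{eq:norm}), we obtain
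\be
\label{eq:S}
\sv_T\le S(x)\equiv BG\,x^{3/2}\big(e^{-\delta x}+\kappa e^{-\delta x/2}\big)+S_0\, .
\ee
No narrow-width approximation has been made. The function $S$ decreases for $x\ge3/\delta$, so $\sv_{T_D}\le S(x)$ for every $T_D\le T$. Moreover,
\be
\label{eq:Phi}
\frac1{\cal J}\int_{x_1}^\infty\frac{S(x)}{x^2}\,dx\le
\Phi(G)\equiv{\cal N}\big(1+2\kappa e^{\delta x_1/2}\big)+\frac{S_0}{{\cal J}x_1}\, .
\ee
The three terms of $\Phi$ are proportional to $\omega$, $\omega^2\ln(1+D^2/4\omega^2)$ and $\omega^2$. Hence $\Phi$ increases with $G$, while $\Phi/G^2$ decreases.

Now let $\xi\le1$, and define $x_\xi\ge x_1$ by $\Yeq(x_\xi)=7\xi Y_0$. Dropping the production term in Eq.~(\ref{eq:Boltzmann}) gives $d(Y_0/Y)/dx\le S/({\cal J}x^2)$. We integrate from $x_\xi$, where $Y\ge\Yeq$, and find $1/\xi\le1/(7\xi)+\Phi(G)$. Since $\Phi/G^2$ decreases,
\be
\tfrac67\le\xi\,\Phi(G)\le\Phi(\sqrt\xi\,G)\, .
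\ee
This proves our main result. {\em Under Eq.~(\ref{eq:H}), every relic with $\xi\le1$ and $R\ge R_0$, whatever its $\epsilon$ and $\alpha_D$, satisfies}
\be
\label{eq:floor}
\xi\sigma_p\ge\frac{\mu^2G_*^2}{\pi}\, ,\qquad{\rm where}\quad\Phi(G_*)=\frac67\, .
\ee
In particular, all $R\ge R_0$ are excluded if $\Phi(G_{\rm LZ})<6/7$. When the terms in $\kappa$ and $S_0$ are small, the floor reduces to
\be
\label{eq:simple}
\frac{\mu^2G_*^2}{\pi}\simeq\frac{\mu^2}{\pi}\Big(\frac{6{\cal J}\delta}{7B}\Big)^2x_1\,e^{2\delta x_1}\, .
\ee
For small $\epsilon$, the variable $y=\epsilon^2\alpha_D/R^4$ of Ref.~\cite{WLT} equals $G^2m^4/(16\pi^2\alpha_{\rm em})$, so Eq.~(\ref{eq:floor}) is also a lower limit on $y$.

\subsection{Sufficient condition}
\label{sec:sufficient}

For the converse we assume kinetic equilibrium, as in Ref.~\cite{WLT}. Take $R=R_0$ and $F_0=F(M^2)$, and suppose $x_1\ge21$ and $\delta\le0.25$. At given $G$, choose the couplings so that $a=b$ at the pole:
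\be
\label{eq:balanced}
{\cal Z}\alpha_D\,d_0=\tfrac13{\cal Z}\epsilon^2\alpha_{\rm em}F_0=\omega R^2\, .
\ee
We require that $d$ and $F$ stay within 5\% of their pole values in the window $|r-r_0|\le20\omega$. This holds at every point used below. The largest variation, about 2\%, occurs for Dirac DM at 1 TeV.

Inside the window put $p=d/d_0$ and $q=F/F_0$. Then
\be
P=\frac{pq\,\omega^2}{(r-r_0)^2+(p+q)^2\omega^2}\ge0.9\,L\, ,
\ee
because $pq\ge0.9$ and $(p+q)^2/pq\le4.02$. The window contains a fraction $(2/\pi)\arctan10>0.936$ of the integral of $L$. The weight $z^{9/2}e^{-zx}$ is convex in $r$, since its derivative $\frac12z^{13/2}(zx-\frac92)e^{-zx}$ decreases with $z$ for $zx\ge42$. Its average over the symmetric window is therefore at least its central value. Finally $\eta>0.833$ by Eq.~(\ref{eq:eta}). The product of the three numerical factors exceeds $0.7$, so
\be
\label{eq:lower}
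\sv_T\ge0.7\,BG\,x^{3/2}e^{-\delta x}\qquad(x\ge x_1)\, .
\ee

Let $\tau=x-x_1$ and $\gamma=\delta+1/(2x_1)<0.274$. Suppose that
\be
\label{eq:sufficient}
{\cal N}\ge{\cal N}_c\equiv1.8\,\frac{\gamma}{\delta}\, .
\ee
Since $x^{-1/2}\ge x_1^{-1/2}e^{-\tau/(2x_1)}$, Eq.~(\ref{eq:lower}) gives $\sv_T/({\cal J}x^2)\ge K(\tau)\equiv1.25\,\gamma e^{-\gamma\tau}$. Write $n=Y/Y_0$ and $n_{\rm eq}=\Yeq/Y_0$. Because $n\ge n_{\rm eq}$, we have $n'\le-K(n^2-n_{\rm eq}^2)$. Also $n_{\rm eq}\le7e^{-0.9\tau}$, since $-d\ln\Yeq/dx=K_1/K_2\ge(1+2/x)^{-1}>0.9$.

For any function $\psi(\tau)$, completing the square gives
\be
(\psi^2n)'\le2\psi\psi'n-K\psi^2n^2+K\psi^2n_{\rm eq}^2\le\frac{\psi'^2}{K}+K\psi^2n_{\rm eq}^2\, .
\ee
We choose $\psi=1-e^{-\gamma\tau}$, which removes the unknown value $n(0)$, and integrate over $\tau\ge0$:
\be
\xi\le\frac45+\frac{122.5\,\gamma^3}{(1.8+\gamma)(1.8+2\gamma)(1.8+3\gamma)}<1\, .
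\ee
The fraction increases with $\gamma$ and is below $0.198$ at $\gamma=0.274$.

If $G$ is now lowered along Eq.~(\ref{eq:balanced}), $\xi$ varies continuously, and it exceeds 1 once annihilation becomes ineffective. {\em Thus, if Eq.~(\ref{eq:sufficient}) holds for some $G$, there are couplings that give exactly the observed relic density with $\sigma_p\le\mu^2G^2/\pi$.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Results}
\label{sec:results}

All numbers in this section follow by substitution into the formulae above. We use $g_*^{1/2}=9$ and $h_{\rm eff}=81$, so that ${\cal J}=1.575\times10^{-10}\ {\rm GeV}^{-2}$. Equation~(\ref{eq:x1}) then reads
\be
x_1-\tfrac32\ln x_1-\ln k_2(x_1)=13.97+\ln(gm/{\rm GeV})\, .
\ee
Table~\ref{tab:R} lists a ratio $R_+$ for which $\Phi(G_{\rm LZ})<6/7\approx0.857$, and a ratio $R_-$ for which ${\cal N}(G_{\rm LZ})\ge{\cal N}_c$. Every $R\ge R_+$ is excluded, while $R_-$ is allowed by relic density and direct detection. The two never differ by more than $0.06$.

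\begin{table}[t]
\renewcommand\arraystretch{1.2}
\begin{center}
\begin{tabular}{lccc|ccc|cccc}\hline\hline
 & $m$ & $G_{\rm LZ}$ & $x_1$ & $\bar F$ & $R_+$ & $\Phi$ & $F(M^2)$ & $R_-$ & ${\cal N}$ & ${\cal N}_c$\\ \hline
Dirac & 20 & 4.21 & 22.40 & 7.7 & {\bf 2.17} & 0.78 & 7.6 & {\bf 2.13} & 2.16 & 2.11\\
 & $40^*$ & 4.12 & 23.14 & 4200 & {\bf 2.29} & 0.81 & 4100 & {\bf 2.25} & 2.05 & 1.96\\
 & 100 & 4.06 & 24.12 & 9 & {\bf 2.16} & 0.77 & 8 & {\bf 2.12} & 2.18 & 2.11\\
 & 300 & 6.99 & 25.29 & 9 & {\bf 2.17} & 0.83 & 8 & {\bf 2.13} & 2.38 & 2.07\\
 & 1000 & 12.74 & 26.56 & 9 & {\bf 2.20} & 0.82 & 8 & {\bf 2.14} & 2.64 & 2.04\\ \hline
Scalar & 20 & 4.21 & 21.66 & 7.7 & {\bf 2.16} & 0.72 & 7.5 & {\bf 2.10} & 2.68 & 2.22\\
 & $40^*$ & 4.12 & 22.40 & 4200 & {\bf 2.29} & 0.84 & 4100 & {\bf 2.24} & 2.42 & 1.97\\
 & 100 & 4.06 & 23.38 & 9 & {\bf 2.15} & 0.70 & 8 & {\bf 2.09} & 2.76 & 2.23\\
 & 300 & 6.99 & 24.55 & 9 & {\bf 2.16} & 0.78 & 8 & {\bf 2.11} & 2.51 & 2.13\\
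 & 1000 & 12.74 & 25.83 & 9 & {\bf 2.19} & 0.74 & 8 & {\bf 2.13} & 2.29 & 2.07\\ \hline\hline
\end{tabular}
\caption{The edge of the allowed region lies between $R_-$ and $R_+$. Masses are in GeV and $G_{\rm LZ}$ is in $10^{-10}\ {\rm GeV}^{-2}$. The values of $\bar F$ are rounded up and those of $F(M^2)$ down. In the starred rows, $R_-$ is evaluated at $M=M_Z$, that is at $m=40.5$ GeV (Dirac) and $40.7$ GeV (scalar).}
\label{tab:R}
\end{center}
\end{table}

The exclusion extends to continuous mass ranges, for both spins, in three steps.
\begin{itemize}
\item For $20\le m\le30$ GeV take $R_0=2.3$. Below $\sqrt s=84$ GeV we have $F<120$. Above it the exponential in Eq.~(\ref{eq:Fbar}) is at most $e^{-2.5}$. Hence $\bar F<400$, which gives $\Phi<0.3$.
\item For $30\le m\le100$ GeV take $R_0=2.3$ and $\bar F=4200$. We overestimate $\Phi$ by evaluating $x_1$ and $G_{\rm LZ}$ at 30 GeV, and the explicit factors of $m^2$ at 100 GeV. This gives $\Phi<0.82$.
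\item For $100\ {\rm GeV}\le m\le1$ TeV take $R_0=2.2$ and $\bar F=9$. Here $G_{\rm LZ}$ grows at least as $m^{0.49}$, while $e^{-\delta x_1}/\sqrt{x_1}$ falls more slowly than $m^{-1/4}$. Every term of $\Phi$ then increases with $m$, and $\Phi<0.83$ at 1 TeV.
\end{itemize}
For all couplings and all relic fractions $\xi\le1$, we therefore need
\be
\label{eq:main}
R<2.3\quad(20\ {\rm GeV}\le m\le1\ {\rm TeV})\, ,\qquad
R<2.2\quad(100\ {\rm GeV}\le m\le1\ {\rm TeV})\, .
\ee
The inputs enter only logarithmically. If we double Eq.~(\ref{eq:LZ}) and also take the extreme values $g_*^{1/2}=10.2$ and $h_{\rm eff}=100$, the same steps give $R<2.35$ and $R<2.25$.

\subsection{Dirac fermion}

Away from the $Z$ pole, the tabulated edge lies between $R=2.12$ and $2.20$. It moves out to at least $2.25$ at $M=M_Z$, where $F$ is about 500 times larger and the same $G$ gives a much larger annihilation rate. This feature is distinct from the $Z$ funnel at $2m\approx M_Z$ discussed in Ref.~\cite{WLT}. At $R=2.25$ and $G=G_{\rm LZ}$, Eq.~(\ref{eq:balanced}) gives $\epsilon\approx7\times10^{-4}$ and $\alpha_D\approx2\times10^{-5}$. Level repulsion does not forbid this point: the mixing term $\epsilon t_WM_Z^2$ is far smaller than $M_Z\Gamma_Z$, so the two complex poles are well separated. The first bound in Eq.~(\ref{eq:main}) therefore cannot be lowered by more than $0.05$ with these constraints.

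Next take $R=2.05$. The value of $G$ needed in Eq.~(\ref{eq:sufficient}) increases with $x_1$ and decreases with $F$. Using $x_1$ at 1 TeV and $F>6$, we find that $G=6.9\times10^{-11}\ {\rm GeV}^{-2}$ always suffices. Every mass between 20 GeV and 1 TeV thus admits the observed relic density with
\be
\sigma_p<6\times10^{-49}\ {\rm cm}^2\, .
\ee
This is more than twenty times below the strongest rescaled LZ limit, $1.3\times10^{-47}\ {\rm cm}^2$. The couplings are $\epsilon\lesssim3\times10^{-5}(m/{\rm GeV})$, which satisfies the EWPO limits, and $\alpha_D\lesssim10^{-10}(m/{\rm GeV})^2$. The near-complete exclusion of heavy dark photons in Ref.~\cite{WLT} is therefore specific to the values $\alpha_D\ge0.005$ used there. The small-coupling windows of Ref.~\cite{AG} continue through the $Z$ pole up to $M\approx2$ TeV.

\subsection{Complex scalar}

For the scalar at $R=2.05$, the same argument requires at most $G=1.83\times10^{-10}\ {\rm GeV}^{-2}$. Every mass between 20 GeV and 1 TeV then admits the observed relic density with
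\be
\sigma_p<4\times10^{-48}\ {\rm cm}^2\, ,
\ee
again below the LZ limit. The couplings are $\epsilon\lesssim1.4\times10^{-5}(m/{\rm GeV})$ and $\alpha_D\lesssim3\times10^{-9}(m/{\rm GeV})^2$.

To compare with Ref.~\cite{WLT}, we take the narrow-width limit of Eq.~(\ref{eq:average}) with $\eta\simeq1$:
\be
\label{eq:NWA}
\sv_T\simeq\frac{6\sqrt2\,(\pi Rx)^{3/2}}{g^2m^3}\,
\frac{\Gamma_{\rm DM}\Gamma_{\rm SM}}{\Gamma_{\rm DM}+\Gamma_{\rm SM}}\,e^{-(R-2)x}\, .
\ee
When $\Gamma_{\rm DM}\gg\Gamma_{\rm SM}$, the factor $1/g^2$ favours the scalar by four, in line with the wider scalar windows found there. With equal widths the ratio of the two rates at fixed $G$ is instead $4\beta/\sqrt{2(3-\beta^2)}$, which is $0.6$ at $R=2.15$. The advantage of the scalar disappears once the couplings are free, as Tab.~\ref{tab:R} shows.

Equation~(\ref{eq:NWA}) also provides a check on our normalisation. For $R=2.05$ and $\alpha_D=0.005$, Ref.~\cite{WLT} found numerically that the scalar becomes allowed above 180 GeV. At that mass, the estimate $\int_{x_1}^\infty\sv\,dx/x^2=6{\cal J}/7$ with $x_1=24.0$ gives $\Gamma_{\rm SM}/M=1.6\times10^{-8}$. With $F=8.3$ this corresponds to $\sigma_p=2.7\times10^{-47}\ {\rm cm}^2$, close to the rescaled limit of $3.2\times10^{-47}\ {\rm cm}^2$.

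%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
\label{sec:conclusion}

In the dark photon portal, the DM--proton cross section caps the annihilation cross section at every energy, whatever the separate values of $\epsilon$ and $\alpha_D$. We have turned this into the floor of Eq.~(\ref{eq:floor}). With the LZ limit it excludes $R\ge2.3$ for Dirac fermion and complex scalar DM between 20 GeV and 1 TeV, and $R\ge2.2$ above 100 GeV. The exclusion holds for all couplings, for subdominant relics, and for any thermal history obeying Eq.~(\ref{eq:H}).

In kinetic equilibrium the exclusion is nearly optimal. The edge of the allowed region is fixed to within $0.06$ at the tabulated masses, and it reaches at least $R=2.25$ when $M_{A_D}=M_Z$. At $R=2.05$, relic density and direct detection exclude no mass in the range.

Three limitations remain. First, non-thermal distortions of the DM momentum distribution are not covered. Second, the allowed points assume kinetic equilibrium, which can fail at such small couplings; Ref.~\cite{DiMauro} found abundances larger by factors of up to 2--4.5 for a scalar mediator. An effect of this kind, or dilepton searches for the visibly decaying dark photon, would move the edge to smaller $R$ and could remove some of these points, while leaving Eq.~(\ref{eq:main}) intact. Third, we have not evaluated the floor below 20 GeV. Equation~(\ref{eq:floor}) still applies there, but it needs the low-mass experimental limits and, at a few GeV, hadronic data for $F$.

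\end{document}
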